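\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{{\bf R}}
\newcommand{\X}{\mathcal X}
\newcommand{\ep}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\done}{\hfill$\blacksquare$\medskip}

\begin{document}
\title[Dispersion vs. degeneracy]{Dispersion vs. degeneracy: global solutions and stable compactons in quasilinear equations of KdV-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Hamiltonian compacton equations of Cooper, Shepard and Sodano, among them the degenerate KdV equation $u_t+(u(uu_x)_x+u^3)_x=0$. Their dispersion vanishes with the solution, and the known existence theorems do not cover general data near a compacton. In the subcritical range we construct global weak solutions for all nonnegative data of finite mass and energy. We then prove that compactons, and ordered trains of compactons, are orbitally stable for all time. The main tool is a weighted energy estimate: we show that it yields a gain of one derivative, uniformly as the dispersion degenerates. Our solutions keep a sharp leading front, and for the equation above they coincide with smooth solutions whenever those exist. The same idea gives global weak solutions of the Rosenau-Hyman equations $K(n,n)$ for odd $n$.
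\end{abstract}

\maketitle

\section{Introduction}

We consider nonnegative solutions of the family of equations
\begin{equation}\label{eq}
u_t+\Big(u^{\alpha/2}\big(u^{\alpha/2}u_x\big)_x+u^{p-1}\Big)_x=0,\qquad x\in\R,
\end{equation}
with $\alpha>0$ and $p>2$. Formally they conserve the mass and the energy,
$$
M(u)=\frac12\int u^2\,dx,\qquad H(u)=\int \frac12u^\alpha u_x^2-\frac1pu^p\,dx.
$$
The third derivative in \eqref{eq} has coefficient $u^\alpha$, so the dispersion disappears where $u$ does. As a result the solitary waves have compact support. Rosenau and Hyman \cite{RH} discovered such waves, called compactons, for their $K(m,n)$ equations. Cooper, Shepard and Sodano \cite{CSS} introduced \eqref{eq} as a Hamiltonian family with the same wave profiles.

Compactons look very robust in simulations, and there are formal arguments for their stability \cite{DK}. This raises the question which motivates the present paper. Does a perturbed compacton evolve for all time, and does it remain close to a compacton? We show that it does, in a class of weak solutions which contains the compactons themselves.

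The obstacle has been the Cauchy problem. Ambrose and Wright \cite{AW} proved local well-posedness for $K(2,2)$ and related equations with data bounded away from zero. When the data vanish, equations of this type can be ill-posed \cite{ASWY}. Jeong and Oh \cite{JO} proved nonexistence of smooth solutions for a class which includes \eqref{eq} with $\alpha=1$, $p=3$. Germain, Harrop-Griffiths and Marzuola \cite{GHM2} proved local existence and uniqueness for $\alpha=2$, $p=4$, but their data must vanish faster at the edge of the support than a compacton does. Weak solutions are known for a different equation with compactons, which has an a priori $H^2$ bound \cite{AW2}. For a degenerate Schr\"odinger equation there is a short-time stability theorem \cite{HM}.

The closest work on stability concerns $\alpha=2$. Germain, Harrop-Griffiths and Marzuola \cite{GHM1} showed that compactons minimize the energy at fixed mass when $p<8$. This gives stability provided that solutions respecting $M$ and $H$ exist. Hakkaev, Ramadan and Stefanov \cite{HRS} proved spectral stability for $p\le8$ and spectral instability for $p>8$. To our knowledge, global solutions for general data near a compacton have not been constructed for any member of \eqref{eq}. We construct them for all nonnegative data of finite mass and energy, when $0<\alpha\le2$ and $2<p<\alpha+6$.

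Our estimates resemble those of \cite{AW}. There a change of dependent variable cancels the anti-diffusion in a third order equation, and any surplus of diffusion then smooths the solution. On the line a surplus can be created with an increasing weight, as in Kato's construction of weak solutions of KdV \cite{Kato}. The new points are that the resulting estimate survives the degeneracy, and that nonnegativity can be enforced without damaging it.

The paper is organized as follows. In Section 2 we state the main results, prove global existence (Theorem \ref{exist}), and compare weak solutions with smooth ones (Theorem \ref{ws}). In Section 3 we prove stability (Theorem \ref{stab}). Section 4 treats the equations $K(n,n)$, and Section 5 shows that the leading front has finite speed.

\section{The Cauchy problem}

\subsection{Main ideas and instructive examples}

We make one assumption on the exponents throughout.

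\begin{assumption}\label{A}
{\bf The degeneracy is at most quadratic and the convection is subcritical:}
$0<\alpha\le2$ and $2<p<\alpha+6$.
\end{assumption}

For $c>0$ put $V_c(s)=cs^2-\frac2ps^p$, and let $h(c)=(pc/2)^{1/(p-2)}$ be its positive zero. The compacton $U_c$ is the even function defined by
$$
|x|=\int_{U_c(x)}^{h(c)}\frac{s^{\alpha/2}\,ds}{\sqrt{V_c(s)}}\quad\text{for}\quad |x|\le\ell_c:=\int_0^{h(c)}\frac{s^{\alpha/2}\,ds}{\sqrt{V_c(s)}}<\infty,
$$
and by $U_c(x)=0$ for $|x|>\ell_c$. On its support it equals $\frac{3c}2\cos^2(x/\sqrt6)$ when $(\alpha,p)=(1,3)$, and $\sqrt{2c}\cos(x/\sqrt2)$ when $(\alpha,p)=(2,4)$.

The following heuristic explains why we look for weak solutions. A short wave riding on $U_c$ travels left with speed $3U_c^\alpha k^2$, while its wave number $k$ changes so that $U_c^\alpha k^3$ stays constant. At distance $y$ from the edge $U_c^\alpha$ is comparable to $y^2$. The wave therefore reaches the edge in finite time, with infinite wave number. On the other hand it spends very little time in the interior, so there should be a gain of regularity on average in time.

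We measure this gain with a power of $u$. For comparison, recall that for $u_t=au_{xxx}+bu_{xx}+\cdots$, Ambrose and Wright estimate $k$ derivatives of $u/g_k$, where
\begin{equation}\label{gauge}
g_k=|a|^{1/2-k/3}\exp\Big(-\frac13\int^x\frac ba\Big).
\end{equation}
In \eqref{eq} we have $a=-u^\alpha$ and $b=-2\alpha u^{\alpha-1}u_x$, so $g_1$ is a multiple of $u^{-\alpha/2}$. Thus $u/g_1$ is a multiple of our variable $w$, defined by
$$
\kappa=1+\frac\alpha2\in(1,2],\qquad w=\frac{u^\kappa}\kappa .
$$
Then $H=\int\frac12w_x^2-\frac1pu^p$, and \eqref{eq} reads $u_t+(u^{\alpha/2}w_{xx}+u^{p-1})_x=0$. Multiplication by $u$ gives the equivalent equation for the mass density,
\begin{equation}\label{mass}
\Big(\frac{u^2}2\Big)_t+\Phi_x=0,\qquad
\Phi=\frac\kappa2(w^2)_{xx}-\Big(\kappa+\frac12\Big)w_x^2+\frac{p-1}pu^p.
\end{equation}
This form makes sense across the zeros of $u$ on the energy space
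$$
\X=\{u\ge0:\ u\in L^2,\ u^\kappa\in H^1\},\qquad
\dist(u,v)=\|u-v\|+\|(u^\kappa-v^\kappa)_x\|.
$$
Here and below $\|\cdot\|$ is the norm of $L^2(\R)$.

\begin{definition}\label{def}
A \emph{weak solution} is a continuous function $u\ge0$ on $\R\times[0,\infty)$, with $\|u(t)\|+\|w(t)\|_{H^1}$ bounded on bounded time intervals, which has two properties. First, for all $\phi\in C_c^\infty(\R^2)$ and $0\le s\le t$,
\begin{multline}\label{weak}
\frac12\int\phi u^2\,dx\,\Big|_s^t=\int_s^t\!\!\int\Big[\frac12\phi_tu^2+\frac\kappa2\phi_{xxx}w^2\\
+\phi_x\Big(\frac{p-1}pu^p-\Big(\kappa+\frac12\Big)w_x^2\Big)\Big]dx\,dt'.
\end{multline}
Second, $H(u(t))\le H(u(0))$ for all $t\ge0$.
\end{definition}

For $u=U_c$ the function $w$ is $C^1$ and $w_x^2=V_c(U_c)$. It follows that $\Phi=\frac c2U_c^2$ in the sense of distributions. Thus $U_c(x-ct)$ is a weak solution.

Our first main result is:

\begin{theorem}\label{exist}
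For every $u_0\in\X$ there is a weak solution with $u(0)=u_0$. It conserves $M$ and belongs to $C([0,\infty);L^2)$. On the open set $\Omega=\{u>0\}$ we have $w_{xx}\in L^2_{loc}$, and
\begin{equation}\label{smooth}
\sup_{x_0\in\R}\iint_{\Omega\cap([x_0,x_0+1]\times[0,T])}u^\alpha w_{xx}^2\,dx\,dt\le C(1+T).
\end{equation}
There is $J\in L^2_{loc}(\R\times[0,\infty))$ with $u_t+J_x=0$ in the sense of distributions and $J=u^{\alpha/2}w_{xx}+u^{p-1}$ a.e.\ in $\Omega$. In particular \eqref{eq} holds in $\Omega$.
\end{theorem}

Given speeds $0<c_1<\dots<c_N$ and positions $y\in\R^N$, write
$$
R_y(x)=\sum_{j=1}^NU_{c_j}(x-y_j).
$$

\begin{theorem}\label{stab}
Let $N\ge1$, $0<c_1<\dots<c_N$ and $\mu>0$. There are $\delta,L>0$ with the following property. Suppose that $y_{j+1}-y_j\ge L$ for $1\le j<N$, and that $u$ is any weak solution with $\dist(u(0),R_y)\le\delta$. Then for each $t\ge0$ there is $y(t)\in\R^N$ such that
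$$
\dist(u(t),R_{y(t)})\le\mu,\qquad |y_j(t)-y_j-c_jt|\le\mu(1+t).
$$
\end{theorem}

Taking $N=1$ and letting $\mu\to0$, we see that $U_c(x-ct)$ is the only weak solution with data $U_c$. For the equation of \cite{GHM2} we also have uniqueness and continuous dependence around smooth solutions, however they vanish.

\begin{theorem}\label{ws}
Let $(\alpha,p)=(2,4)$, so that $w=u^2/2$ and \eqref{mass} is an equation for $w$. Let $W\in C([0,T];H^5)$ solve that equation. Then every weak solution satisfies
$$
\sup_{0\le t\le T}\|w(t)-W(t)\|_{H^1}\le C\|w(0)-W(0)\|_{H^1},
$$
where $C$ depends only on $T$, $W$ and upper bounds for $M(u(0))$ and $H(u(0))$.
\end{theorem}

\begin{remark}
Across the zero set of $u$, the law we impose is \eqref{mass}. We do not claim that the flux $J$ vanishes on that set. Nor do we prove uniqueness for general data; this is why Theorem \ref{stab} is stated for every weak solution. For $\alpha=2$ the condition $p<8$ cannot be relaxed beyond its endpoint without meeting the spectral instability of \cite{HRS}.
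\end{remark}

\subsection{The change of variables and key estimate}

If $u\in\X$, then $(u^{\kappa+1})_x=(\kappa+1)uw_x$. Hence
\begin{equation}\label{sup}
u(x)^{\kappa+1}\le(\kappa+1)\|w_x\|\,\|u\|_{L^2(x,\infty)},
\end{equation}
and so
\begin{equation}\label{GN}
\int u^p\le C\|u\|^{2+\vartheta}\|w_x\|^\vartheta,\qquad\vartheta=\frac{p-2}{\kappa+1}<2.
\end{equation}
The inequality $\vartheta<2$ is the condition $p<\alpha+6$.

\begin{lemma}\label{basic}
A weak solution satisfies \eqref{weak} for every smooth $\phi$ which is bounded along with its derivatives. It conserves $M$ and lies in $C([0,\infty);L^2)$. These facts do not use the energy inequality. Moreover, $\sup_t\|w(t)\|_{H^1}$ and a modulus of continuity for $u$ on $\R\times[0,\infty)$ are controlled by upper bounds for $M(u(0))$ and $H(u(0))$.
\end{lemma}

\pf The densities in \eqref{weak} are integrable, so we may cut $\phi$ off at $|x|=R$ and let $R\to\infty$. The choice $\phi=1$ shows that $M$ is conserved. Since $u$ is weakly continuous in $L^2$ with constant norm, it is strongly continuous.

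The energy inequality and \eqref{GN} bound $\|w_x\|$. Then \eqref{sup} bounds $\|u\|_{L^\infty}$, and hence $\|w\|$. Thus $u$ is uniformly H\"older continuous in $x$, with exponent $1/(2\kappa)$. Taking for $\phi$ a mollifier of width $r\le1$ gives
$$
|u^2(x,t)-u^2(x,s)|\le C\big(r^{1/(2\kappa)}+r^{-4}|t-s|\big).
$$
\done

From now on $\psi$ denotes $\frac12(1+\tanh x)$ or a translate of it. It satisfies $|\psi''|\le2\psi'$ and $|\psi'''|\le4\psi'$. The next lemma is the source of all our compactness. No lower bound for the dispersion enters its constants.

\begin{lemma}\label{key}
Let $w\in H^\infty(\R)$. Let $m$ be smooth and positive on an open interval containing the closure of the range of $w$, and suppose that $m^2$ is concave. Then $K=m(w)w_{xx}$ satisfies
$$
\int\psi'\,m(w)w_xK_x\le-\frac12\int\psi'K^2+5\int\psi'\,m(w)^2w_x^2.
$$
\end{lemma}

\pf Put $A=m^2$, evaluated at $w$. Then $mK_x=Aw_{xxx}+\frac12A'w_xw_{xx}$, and one integration by parts gives
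$$
\int\psi'mw_xK_x=-\int\psi'K^2-\int\psi''Aw_xw_{xx}-\frac12\int\psi'A'w_x^2w_{xx}.
$$
In the last term we use $w_x^2w_{xx}=\frac13(w_x^3)_x$, and then $A'w_x=(A(w))_x$:
\begin{align*}
-\frac12\int\psi'A'w_x^2w_{xx}&=\frac16\int\psi'A''w_x^4+\frac16\int\psi''A'w_x^3\\
&=\frac16\int\psi'A''w_x^4-\frac16\int\psi'''Aw_x^2-\frac13\int\psi''Aw_xw_{xx}.
\end{align*}
Since $A''\le0$, the total is at most
$$
\int\psi'\Big(-K^2+\frac83|K|\,m|w_x|+\frac23m^2w_x^2\Big).
$$
Young's inequality finishes the proof. \done

For \eqref{eq} we have $m^2=u^\alpha=(\kappa w)^{2-2/\kappa}$. This is concave on $w>0$ exactly when $\alpha\le2$. Its even extension is not concave, so our approximations must be kept from changing sign.

\subsection{Selection of the regularized problem}

Fix $u_0\in\X$ and let $0<\ep<1$. We lift the solution by $\ep$, penalize negative values, and add viscosity. For $s>-\ep$ define
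$$
m(s)=(\kappa(s+\ep))^{1-1/\kappa},\qquad
\theta(s)=(\kappa(s+\ep))^{1/\kappa}-(\kappa\ep)^{1/\kappa}.
$$
Then $m^2$ is concave, $\theta(0)=0$, $\theta'=1/m$, and
\begin{equation}\label{hold}
|\theta(s)-\theta(s')|\le(\kappa|s-s'|)^{1/\kappa}.
\end{equation}

Fix a smooth nondecreasing $\chi$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Let
$$
g(r)=\chi(r/\ep)\,r_+^{p-1},\qquad G(r)=\int_0^rg.
$$
Note that $0\le g'(r)\le Cr_+^{p-2}$ and $|G(r)-r_+^p/p|\le(2\ep)^{p-2}r^2$. Choose a smooth nonincreasing function $\Lambda$ which vanishes on $[0,\infty)$ and is so large that
$$
\Pi(r):=\int_r^0\Lambda\quad\text{satisfies}\quad\Pi\big(\theta(-\ep/4)\big)\ge\ep^{-3}.
$$
Put $f=g+\Lambda$ and $F=G-\Pi$, so that $F'=f$. The regularized equation is
\begin{equation}\label{reg}
w_t=-m(w)J_x-\nu w_{xxxx},\qquad J=K+f(u),\quad K=m(w)w_{xx},\quad u=\theta(w),
\end{equation}
with $0<\nu\le1$. Its energy density is $e=\frac12w_x^2-G(u)+\Pi(u)$.

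The function $w_0=u_0^\kappa/\kappa$ lies in $H^1\cap L^{2/\kappa}$, and $2/\kappa\ge1$. As data for \eqref{reg} we take nonnegative functions $w_0^\ep\in C_c^\infty$ which tend to $w_0$ in that space. By \eqref{hold} and dominated convergence, $\theta(w_0^\ep)\to u_0$ in $L^2$. Hence the initial mass and energy tend to $M(u_0)$ and $H(u_0)$.

In the rest of the existence proof, $C$ is independent of $\ep$ and $\nu$, while $C_\ep$ is independent of $\nu$.

\begin{proposition}\label{approx}
For each small $\ep$ one can choose $\nu$ so that \eqref{reg} has a smooth solution on $[0,1/\ep]$ with these properties:
\begin{enumerate}
\item $w>-\ep/2$ and $\|w(t)\|_{H^1}\le C$;
\item $|M(u(t))-M(u(0))|\le\ep$ and $\int e(t)\le\int e(0)+\ep$;
\item $\int_0^T\!\int\psi'(J^2+K^2)\le C(1+T)$ for $T\le1/\ep$ and every translate $\psi$;
\item $\nu w_{xxxx}/m(w)$ and $\nu uw_{xxxx}/m(w)$ have norm at most $\ep$ in the space $L^2(0,1/\ep;H^{-1})$.
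\end{enumerate}
\end{proposition}

\pf \emph{Local existence.} The map $w\mapsto m(w)J_x$ is locally Lipschitz from $\{w\in H^2:\inf w>-\ep\}$ to $H^{-1}$. The semigroup $e^{-\nu t\partial_x^4}$ maps $H^{-1}$ to $H^2$ with norm $O(t^{-3/4})$ for small $t$. The contraction principle gives a local solution in $H^2$, and the same argument in higher Sobolev spaces shows that it lies in $H^\infty$.

Let $B>\|w_0\|_{H^1}+1$ be a constant to be fixed below. Suppose that
\begin{equation}\label{boot}
\|w\|_{H^1}\le B,\qquad w\ge-\ep/2 .
\end{equation}
Then interpolation gives
$$
\|m(w)J_x\|\le C_\ep\big(1+\|w_{xxx}\|+\|w_x\|_{L^\infty}\|w_{xx}\|\big)\le C_\ep\big(1+\|w_{xxxx}\|^{2/3}\big).
$$
Pairing \eqref{reg} with $w_{xxxx}$ bounds $\frac d{dt}\|w_{xx}\|^2$ by a constant depending on $\ep$ and $\nu$. So the solution continues as long as \eqref{boot} holds. Let $[0,T_*]$ be the largest subinterval of $[0,1/\ep]$ on which it does.

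\emph{The energy estimate.} We have $e_t=(w_xw_t)_x-(J/m)w_t$ and $m\,u_x=w_x$. Let $\omega$ be either $1$ or $\psi$. Substituting \eqref{reg} and integrating by parts, we find
\begin{multline}\label{en}
\frac d{dt}\int\omega e+\frac12\int\omega'J^2+\nu\int\omega w_{xxx}^2\\
=\int\omega'mw_xK_x+\int\omega'f'(u)w_x^2+\mathcal E_\omega,
\end{multline}
where
$$
\mathcal E_\omega=-\nu\int\Big(2\omega'w_{xx}+\omega''w_x+\big(\omega f(u)/m\big)_x\Big)w_{xxx}.
$$
Similarly, $u_t=-J_x-\nu w_{xxxx}/m$ and $u_xJ=(\frac12w_x^2+F(u))_x$, so
\begin{equation}\label{regmass}
\Big(\frac{u^2}2\Big)_t+\Big(uJ-\frac12w_x^2-F(u)\Big)_x=-\nu\frac umw_{xxxx}.
\end{equation}

By \eqref{boot}, $|\int e|\le C_\ep$ and $|\mathcal E_1|\le C_\ep\nu\|w_{xxx}\|$. Thus \eqref{en} with $\omega=1$ gives
$$
\nu\int_0^{T_*}\|w_{xxx}\|^2\,dt\le C_\ep.
$$
Since $\|w_{xx}\|^2\le\|w_x\|\|w_{xxx}\|$, for either weight we have
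$$
\int_0^{T_*}|\mathcal E_\omega|\,dt\le C_\ep\nu\int_0^{T_*}\big(\|w_{xxx}\|+\|w_{xxx}\|^{3/2}\big)dt\le C_\ep\nu^{1/4}.
$$
The two expressions in (4) are bounded in $H^{-1}$ by $C_\ep\nu\|w_{xxx}\|$. By \eqref{regmass}, so is $|dM/dt|$. We choose $\nu$ so small that (2) and (4) hold on $[0,T_*]$ and $\int_0^{T_*}|\mathcal E_\psi|\,dt\le1$.

\emph{Closing the bounds.} Where $u>0$ we have $m\ge u^{\kappa-1}$. Therefore \eqref{sup} and \eqref{GN} hold with $u_+$ in place of $u$ on the left. Together with (2) this gives, for small $\ep$,
$$
\|w_x\|+\sup u+\int\Pi(u)\le B_0,
$$
where $B_0$ depends only on $M(u_0)$ and $H(u_0)$. Then $m\le(B_0+2)^{\kappa-1}$, so $|w|\le(B_0+2)^{\kappa-1}|u|$. Hence $\|w\|_{H^1}\le B_1$, with $B_1$ independent of $B$. We fix $B>B_1$.

If $w=-\ep/2$ at some point, then $w\le-\ep/4$ on an interval of length $\ep^2/(8B_0^2)$. This forces $\int\Pi(u)\ge1/(8B_0^2\ep)$, which is impossible for small $\ep$. So both inequalities in \eqref{boot} are strict. It follows that $T_*=1/\ep$ and that (1) holds.

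\emph{The smoothing estimate.} Take $\omega=\psi$ in \eqref{en}. The penalty has a favorable sign, since $f'=g'+\Lambda'\le g'\le C$. Lemma \ref{key} gives
$$
\frac d{dt}\int\psi e+\frac12\int\psi'(J^2+K^2)\le C+|\mathcal E_\psi|.
$$
Since $|\int\psi e|\le C$, integration in time proves (3). \done

\subsection{Passage to the limit}

\pf (Theorem \ref{exist}) We write $w^\ep,u^\ep,J^\ep,K^\ep$ for the functions of Proposition \ref{approx}, and pass to subsequences without comment.

By (1) and \eqref{hold}, the $u^\ep$ are uniformly bounded and uniformly H\"older continuous in $x$. By (3) and (4), $u^\ep_t$ is bounded in $L^2_{loc}([0,\infty);H^{-1}_{loc})$. The $u^\ep$ are therefore equicontinuous on compact sets, and converge locally uniformly to a function $u$ with $u(0)=u_0$. Since $u^\ep\ge-(\kappa\ep)^{1/\kappa}$, we have $u\ge0$. Also $w^\ep\to w=u^\kappa/\kappa$ locally uniformly, and $\|u(t)\|+\|w(t)\|_{H^1}\le C$.

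Let $J$ be the weak limit of $J^\ep$ in $L^2_{loc}$. By (4), $u_t+J_x=0$. On a compact subset of $\Omega$, for small $\ep$, the penalty $\Lambda(u^\ep)$ vanishes and $m(w^\ep)$ is bounded below. So $w^\ep_{xx}$ is bounded in $L^2$ there. This identifies $J$ on $\Omega$, and \eqref{smooth} follows from (3) by lower semicontinuity.

The main step is to show that
\begin{equation}\label{strong}
w^\ep_x\to w_x\quad\text{strongly in }L^2_{loc}(\R\times[0,\infty)).
\end{equation}
On compact subsets of $\Omega$ this follows by interpolating between the uniform convergence and the bound for $w^\ep_{xx}$. To treat the region where $w$ is small, let $0<\lambda<1$ and put $q=\min(w^\ep+\ep,\lambda)$. Then $0<q\le\lambda$ and $q/m(w^\ep)\le\lambda^{1/\kappa}$. For a cutoff $\zeta\ge0$,
\begin{align*}
\iint_{\{w^\ep+\ep<\lambda\}}\zeta\,(w^\ep_x)^2
&=\iint\zeta\,q_xw^\ep_x\\
&=-\iint\zeta\,\frac q{m(w^\ep)}K^\ep-\iint\zeta_x\,q\,w^\ep_x
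\le C_\zeta\lambda^{1/\kappa}.
\end{align*}
For small $\ep$ the region of integration on the left contains $\{w<\lambda/2\}\cap\operatorname{supp}\zeta$. By lower semicontinuity, $w_x$ obeys the same bound on that set. The rest of $\operatorname{supp}\zeta$ is a compact subset of $\Omega$. Hence
$$
\limsup_{\ep\to0}\iint\zeta\,|w^\ep_x-w_x|^2\le4C_\zeta\lambda^{1/\kappa},
$$
and \eqref{strong} follows as $\lambda\to0$.

Now put $P=\theta m$. The flux in \eqref{regmass} is
$$
\big(P(w^\ep)w^\ep_x\big)_x-\Big(P'(w^\ep)+\frac12\Big)(w^\ep_x)^2+\big[u^\ep g(u^\ep)-G(u^\ep)\big]+\big[u^\ep\Lambda(u^\ep)+\Pi(u^\ep)\big].
$$
We have $P(w^\ep)\to\kappa w$ locally uniformly. Also
$$
P'(s)=\kappa-(\kappa-1)\Big(\frac\ep{s+\ep}\Big)^{1/\kappa},
$$
so $P'(w^\ep)$ is bounded and tends to $\kappa$ on $\Omega$. Since $w_x=0$ a.e.\ outside $\Omega$, \eqref{strong} gives $P'(w^\ep)(w^\ep_x)^2\to\kappa w_x^2$ in $L^1_{loc}$. The first bracket tends to $\frac{p-1}pu^p$.

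The second bracket disappears in the limit. Indeed, it is supported where $u^\ep<0$, and $0\le\Pi(r)\le|r|\Lambda(r)$ because $\Lambda$ is monotone. So it is bounded in size by $(\kappa\ep)^{1/\kappa}\Lambda(u^\ep)$. By (3), $\Lambda(u^\ep)=J^\ep-K^\ep-g(u^\ep)$ is bounded in $L^2_{loc}$.

The right side of \eqref{regmass} tends to zero by (4), and we obtain \eqref{weak}. By Lemma \ref{basic}, $u$ conserves $M$ and is continuous in $L^2$. In view of (2), $\|u^\ep(t)\|\to\|u(t)\|$, so $u^\ep(t)\to u(t)$ strongly in $L^2(\R)$ for every $t$. Therefore $\int G(u^\ep(t))\to\frac1p\int u(t)^p$. Since $\Pi\ge0$, property (2) and lower semicontinuity give $H(u(t))\le H(u_0)$. \done

\subsection{Uniqueness and continuous dependence near smooth solutions}

We use the relative energy method of Dafermos \cite{Daf}.

\medskip
\pf (Theorem \ref{ws}) Let $D=\partial_x^2+2$. In this proof we regard $H$ and $\Phi$ as functions of $w$, and both are quadratic:
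$$
H(w)=-\tfrac12\langle w,Dw\rangle,\qquad \Phi(w)=(w^2)_{xx}-\tfrac52w_x^2+3w^2 .
$$
For smooth $w$ we have $\Phi(w)_x=2w(Dw)_x+w_xDw$. Hence
$$
\langle\Phi(w)_x,\phi\rangle=Q(w;Dw,\phi),\qquad Q(w;\phi_1,\phi_2):=\int w\,(\phi_{1,x}\phi_2-\phi_1\phi_{2,x}).
$$
The form $Q$ is antisymmetric in its last two arguments. In particular $H(W)$ is constant.

Put $r=w-W$, so that $H(r)=H(w)+H(W)+\langle w,DW\rangle$. The function $DW$ lies in $C([0,T];H^3)\cap C^1([0,T];L^2)$, and by density it may be used in \eqref{weak}. This gives
$$
\frac d{dt}\langle w,DW\rangle=\langle\Phi(w),DW_x\rangle-\langle w,D\Phi(W)_x\rangle=\langle\Phi(r),DW_x\rangle.
$$
To check the second equality, first let $w$ be smooth. The middle expression is
$$
-Q(w;Dw,DW)-Q(W;DW,Dw)=-Q(r;Dw,DW)=-Q(r;Dr,DW).
$$
Both sides of the equality are continuous in $w\in H^1$, so it holds in general. Using the energy inequality we conclude that
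$$
H(r(t))\le H(r(0))+C\int_0^t\|r\|_{H^1}^2\,dt'.
$$

Next, $\|\Phi(w)-\Phi(W)\|_{H^{-1}}\le C\|r\|_{H^1}$, because $H^1$ is an algebra and $L^1\subset H^{-1}$. Thus
$$
\|r(t)\|_{H^{-2}}\le\|r(0)\|_{H^{-2}}+C\int_0^t\|r\|_{H^1}\,dt'.
$$
Finally $\|r\|_{H^1}^2\le4H(r)+C\|r\|_{H^{-2}}^2$ by Plancherel's theorem. Gronwall's inequality completes the proof. \done

\section{Stability of the compactons}

\subsection{The variational inequality}

The following lemma comes from completing a square, a device which goes back to Sz.-Nagy \cite{Nagy}. For $\alpha=2$ it recovers the minimizing property found in \cite{GHM1}. Define
$$
d(c)=2\int_0^{h(c)}s^{\alpha/2}\sqrt{V_c(s)}\,ds.
$$

\begin{lemma}\label{var}
The function $d$ is strictly convex, and $d'(c)=M(U_c)$. Let $v\in\X$ be nonzero, and define $c$ by $h(c)=\max v$. Then
$$
H(v)+cM(v)\ge d(c).
$$
Equality holds for $v=U_c$. Whenever equality holds we have $M(v)\ge M(U_c)$, with $M(v)=M(U_c)$ only if $v$ is a translate of $U_c$.
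\end{lemma}

\pf Scaling gives $d(c)=d(1)c^\gamma$ with $\gamma=\frac12+\frac{\alpha+4}{2(p-2)}$, and $\gamma>1$ by Assumption \ref{A}. Differentiating under the integral,
$$
d'(c)=\int_0^{h(c)}\frac{s^{2+\alpha/2}}{\sqrt{V_c(s)}}\,ds=M(U_c).
$$

Let $v$ attain its maximum at $x_0$ and let $w=v^\kappa/\kappa$. Then $V_c(v)\ge0$. Since $dw=v^{\alpha/2}dv$ and $v$ vanishes at infinity,
$$
H(v)+cM(v)=\frac12\int w_x^2+V_c(v)=d(c)+\frac12\int\Big(w_x+\operatorname{sgn}(x-x_0)\sqrt{V_c(v)}\Big)^2 .
$$
If the last integral vanishes, then $v$ is monotone on each side of $x_0$. Where $0<v<h(c)$ it solves the same first order equation as $U_c$, and solutions of that equation are unique there. So $v$ is a translate of $U_c$ with a flat piece of height $h(c)$, possibly of length zero, inserted at the top. A flat piece of positive length increases $M$. \done

\subsection{Trains of compactons}

To handle several waves we use the monotonicity of the mass to the right of a moving point, following Martel, Merle and Tsai \cite{MMT}.

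\medskip
\pf (Theorem \ref{stab}) It suffices to consider a sequence of weak solutions, with initial positions $y$ depending on the index, along which $\delta\to0$ and $L\to\infty$. We must show that the conclusion holds with $\mu=o(1)$. We suppress the index and discard finitely many terms when needed. The bounds of Lemma \ref{basic} are uniform along the sequence.

Write $U_j=U_{c_j}$, $M_j=M(U_j)$ and $\ell=\max_j\ell_{c_j}$. Put $c_0=0$ and $\sigma=\frac12\min_j(c_j-c_{j-1})$. Choose $u_*\in(0,h(c_1)/2)$ so small that
\begin{equation}\label{ustar}
2u_*^\alpha+u_*^{p-2}\le c_1/8,
\end{equation}
and so that $|h(\tilde c_j)-h(c_j)|\le u_*$ for all $j$ implies $c_1/2\le\tilde c_1<\dots<\tilde c_N$.

Call a time $t$ \emph{good} if there is $\xi\in\R^N$ with
$$
\|u(t)-R_\xi\|\le\eta,\qquad|\xi_j-y_j-c_jt|\le\eta(1+t).
$$
We fix $\eta\le\sigma/2$ so small that the first inequality implies $\|u(t)-R_\xi\|_{L^\infty}\le u_*$. This is possible by the uniform H\"older bound. The good times form a closed set containing $0$. Let $I$ be its connected component containing $0$.

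\emph{Step 1: monotonicity.} For $2\le k\le N$ set
$$
z_k(t)=\frac{y_{k-1}+y_k}2+\frac{c_{k-1}+c_k}2\,t,\qquad S_k(t)=\frac12\int\psi(x-z_k(t))\,u^2\,dx,
$$
where $\psi=\frac12(1+\tanh)$. By \eqref{weak}, for a.e.\ $t$,
$$
S_k'(t)\le\int\psi'(x-z_k(t))\,u^2\Big(-\frac{c_1}2+2u^\alpha+u^{p-2}\Big)dx.
$$
For $t\in I$ the integrand is nonpositive off the support of $R_\xi$, by \eqref{ustar}. On that support, $|x-z_k(t)|\ge L/4+\sigma t/2$. Thus $S_k'\le Ce^{-L/2-\sigma t}$, and uniformly on $I$,
\begin{equation}\label{mono}
S_k(t)\le\sum_{j\ge k}M_j+o(1).
\end{equation}

\emph{Step 2: the shape.} We claim that for $t\in I$ there are positions $y(t)$, with $|y_j(t)-\xi_j|\le\ell$, such that
\begin{equation}\label{shape}
\sup_{t\in I}\dist(u(t),R_{y(t)})=o(1).
\end{equation}
Choose a time $t\in I$ for each term of the sequence. It is enough to prove the claim at these times along a subsequence. We may assume that $u(\cdot+\xi_j,t)$ converges locally uniformly to some $v_j\in\X$, and that the derivatives of the $\kappa$th powers converge weakly. Then $\|v_j-U_j\|_{L^\infty}\le u_*$. Define $\tilde c_j$ by $h(\tilde c_j)=\max v_j$. These numbers are increasing and at least $c_1/2$.

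Consider
$$
S=H(u(t))+\tilde c_1M(u(t))+\sum_{k\ge2}(\tilde c_k-\tilde c_{k-1})S_k(t).
$$
By the energy inequality, the conservation of mass and \eqref{mono},
\begin{equation}\label{upper}
\limsup S\le\sum_j\big[H(U_j)+\tilde c_jM_j\big]=\sum_j\big[d(c_j)+(\tilde c_j-c_j)d'(c_j)\big].
\end{equation}

On the other hand, $S=\int\frac12w_x^2-\frac1pu^p+\frac12\tilde c(x)u^2$. Here $\tilde c(x)\ge c_1/2$, and $\tilde c(\cdot+\xi_j)\to\tilde c_j$ locally uniformly. Fix $\rho>\ell$. Outside the intervals $|x-\xi_j|\le\rho$, the integrand is at least $c_1u^2/8$ by \eqref{ustar}. Inside them we use lower semicontinuity. Letting $\rho\to\infty$ afterwards, we get
\begin{equation}\label{lower}
\liminf S\ge\sum_j\big[H(v_j)+\tilde c_jM(v_j)\big]+\frac{c_1}4\Delta,
\end{equation}
where $\Delta=\sum_jM_j-\sum_jM(v_j)$. By Fatou's lemma, $\Delta\ge0$.

By Lemma \ref{var}, the sum in \eqref{lower} is at least $\sum_jd(\tilde c_j)$. By strict convexity this exceeds the right side of \eqref{upper} unless $\tilde c_j=c_j$ for every $j$. So $\tilde c_j=c_j$, each $v_j$ gives equality in Lemma \ref{var}, and $\Delta=0$. The last part of that lemma now shows that $v_j$ is a translate of $U_j$. The shift is at most $\ell$, because $v_j(0)\ge h(c_j)-u_*>0$.

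Since $\Delta=0$, the difference $u(t)-\sum_jv_j(\cdot-\xi_j)$ tends to zero in $L^2$, and hence in $L^p$. The energy inequality then gives
$$
\limsup\|(u(t)^\kappa)_x\|^2\le\sum_j\|(v_j^\kappa)_x\|^2.
$$
Together with the weak convergence this implies strong convergence of the derivatives. This proves \eqref{shape}. We may take $y(0)=y$.

\emph{Step 3: the speeds.} By Lemma \ref{basic} there is $\tau\in(0,1]$, independent of the index, such that $|u(x,t)-u(x,s)|\le h(c_1)/2$ when $|t-s|\le\tau$. Let $s,t\in I$ be two such times. For $k\ne j$, the distance from $y_k(t)$ to $y_j(s)$ tends to infinity uniformly. Evaluating $u$ at $x=y_j(s)$ and using \eqref{shape}, we see that $|y_j(t)-y_j(s)|\le\ell$.

Fix $\phi_0\in C_c^\infty(\R)$ with $\phi_0(x)=x$ on $[-2\ell,2\ell]$, and use $\phi_0(x-y_j(s))$ in \eqref{weak}. Recall that $U_j$ is even and has flux $c_jU_j^2/2$. By \eqref{shape},
$$
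M_j\big(y_j(t)-y_j(s)\big)=c_jM_j(t-s)+o(1),
$$
uniformly in $s$ and $t$. Summing over steps of length $\tau$ gives
$$
|y_j(t)-y_j-c_jt|\le o(1)(1+t)\qquad\text{for }t\in I.
$$

Thus both inequalities in the definition of a good time hold strictly on $I$, with $\xi=y(t)$. Since $u$ is continuous in $L^2$, the interval $I$ has no finite right endpoint. So $I=[0,\infty)$, and the theorem is proved. \done

\section{Other examples: the Rosenau-Hyman equations}

Consider the equation
\begin{equation}\label{RHeq}
u_t+z_x+z_{xxx}=0,\qquad z=|u|^{n-1}u,\qquad n>1.
\end{equation}
For odd integers $n$ this is $K(n,n)$. For other $n$ it agrees with $K(n,n)$ on nonnegative solutions. Here we estimate $|u|^{n+1}$; in the notation of \eqref{gauge}, $|u/g_0|^2=|u|^{n+1}$ up to a constant. No sign condition on the data is needed.

\begin{theorem}
For every $u_0\in L^{n+1}(\R)$, equation \eqref{RHeq} has a global distributional solution with $u(0)=u_0$. It is weakly continuous in $L^{n+1}$ and satisfies $\|u(t)\|_{L^{n+1}}\le\|u_0\|_{L^{n+1}}$ and $z\in L^2_{loc}([0,\infty);H^1_{loc})$.
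\end{theorem}

\pf Let $r=(n+1)/n$. Regard $\mathcal A=\partial_x+\partial_x^3$ as a closed operator from $L^r$ to its dual $L^{n+1}$, with maximal domain. Since $r<2$, mollification maps $L^r$ into $H^\infty$. It follows that $\langle\mathcal Az,z\rangle=0$ on the domain. The adjoint of $\mathcal A$ is a restriction of $-\mathcal A$, so it has the same property.

We use two facts about operators from a reflexive space to its dual \cite[Chapter 32]{Z}. A closed, densely defined, linear monotone operator with monotone adjoint is maximal monotone. Its sum with a bounded, continuous, monotone, coercive map is onto. Apply these to $\tau\mathcal A$, $\tau>0$, and the map $z\mapsto|z|^{r-2}z$. We can then solve successively
$$
u^k+\tau\mathcal Az^k=u^{k-1},\qquad z^k=|u^k|^{n-1}u^k,\qquad u^0=u_0.
$$
With $\beta(s)=|s|^{n+1}/(n+1)$, convexity gives
\begin{equation}\label{conv}
\beta(u^k)-\beta(u^{k-1})\le-\tau z^k\mathcal Az^k.
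\end{equation}
Hence $\|u^k\|_{L^{n+1}}$ is nonincreasing.

For $z\in H^\infty\cap L^r$,
$$
-\int\psi z\mathcal Az=-\frac32\int\psi'z_x^2+\frac12\int(\psi'+\psi''')z^2\le-\int\psi'z_x^2+C\|z\|_{L^r}^2.
$$
Here we used $\int z^2\le\lambda\int z_x^2+C_\lambda\|z\|_{L^r}^2$ on unit intervals, with $\lambda$ small. By mollification and lower semicontinuity, the inequality holds on the whole domain of $\mathcal A$. Let $u^\tau,z^\tau$ be the piecewise constant interpolants in time. Multiplying \eqref{conv} by $\psi$ and summing, we see that $z^\tau$ is bounded in $L^2_{loc}H^1_{loc}$.

For a test function $\zeta(x)$ we have
$$
\int\zeta(u^k-u^{k-1})=\tau\int z^k\mathcal A\zeta=O(\tau).
$$
So along a sequence $\tau\to0$, $u^\tau(t)$ converges weakly in $L^{n+1}$ for every $t$, to a weakly continuous $u$. By compact embedding and dominated convergence, $u^\tau\to u$ strongly in $L^2_{loc}H^{-1}_{loc}$. We may also assume that $z^\tau\rightharpoonup\bar z$ in $L^2_{loc}H^1_{loc}$. Then $u_t+\mathcal A\bar z=0$, and $u^\tau z^\tau\to u\bar z$ as distributions.

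By monotonicity, for every cutoff $\zeta\ge0$ and every $v\in L^{n+1}_{loc}$,
$$
\iint\zeta\,(u-v)\big(\bar z-|v|^{n-1}v\big)\ge0.
$$
Take $v=u\pm\lambda\phi$ with $\phi$ a test function, divide by $\lambda$, and let $\lambda\to0^+$. This is Minty's argument, and it gives $\bar z=|u|^{n-1}u$. \done

\section{Remarks on sharp fronts}

We return to \eqref{eq}. Its weak solutions keep the feature which distinguishes compactons from solitons: nothing runs ahead of them. The proof is a De Giorgi iteration, in the spirit of the energy methods used for thin films \cite{Bernis}.

\begin{theorem}
Let $u$ be a weak solution with $u(x,0)=0$ for $x\ge0$. Then $u(x,t)=0$ for $x\ge C(t+t^{1/3})$, where $C$ depends only on $\alpha$, $p$ and upper bounds for $M(u(0))$ and $H(u(0))$.
\end{theorem}

\pf Fix $T,\rho>0$. Set
$$
r_j=\rho(1-2^{-j}),\qquad Y_j=\sup_{t\le T}\int_{r_j}^\infty u^2\,dx .
$$
In \eqref{weak} use a nondecreasing cutoff which vanishes for $x\le r_j$ and equals $1$ for $x\ge r_{j+1}$. The term containing $w_x^2$ has a favorable sign. The remaining densities are multiples of $u^{2+\alpha}$ and $u^p$. By \eqref{sup} and Lemma \ref{basic},
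$$
Y_{j+1}\le\Theta\,8^jY_j^{1+b},\qquad\Theta=CT(\rho^{-1}+\rho^{-3}),\qquad b=\frac{\min(\alpha,p-2)}{2(\kappa+1)}.
$$
If $\Theta Y_0^b\le8^{-1/b}$, induction gives $Y_j\le8^{-j/b}Y_0$. Then $u$ vanishes for $x\ge\rho$ and $t\le T$. Since $Y_0\le2M(u(0))$, the condition holds when $\rho$ is a large multiple of $T+T^{1/3}$. \done

We make no such claim for the trailing edge, toward which the short waves travel.

\end{document}
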